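\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Coder}{\mathrm{Coder}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bM}{\overline{M}}
\newcommand{\tQ}{\widetilde{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

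\begin{document}

\title[Formality criteria over any commutative ring]{Formality criteria for algebras over operads, over any commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a differential graded algebra over an operad is formal if and only if the Hasse--Schmidt derivation $a\mapsto(1+h)^{|a|}a$ of its cohomology lifts up to homotopy, or equivalently if and only if a single non-abelian Kaledin class is trivial. The ground ring is arbitrary, the cohomology need not be projective or of finite type, and the operad need not be Koszul or reduced. Over $\bQ$-algebras we obtain linear criteria in the same generality, and we classify formality isomorphisms. Over every other ring, the linear criteria fail.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A differential graded algebra $A$ is \emph{formal} when a zigzag of quasi-isomorphisms joins it to its cohomology $H=H(A)$. The notion comes from rational homotopy theory \cite{DGMS,Su}, where Halperin and Stasheff attached to it a sequence of obstructions \cite{HS}. For associative algebras in characteristic zero, Kaledin replaced the sequence by one Hochschild cohomology class \cite{Ka,Lu}. For Lie algebras, Manetti showed that formality amounts to the degeneration of a spectral sequence, and that it is enough to follow one element, the Euler class \cite{Ma}.

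Melani and Rubi\'o unified these results in \cite{MR}. They work over a field of characteristic zero, with a reduced Koszul operad generated by binary operations of degree zero. They prove that an algebra is formal if and only if its Kaledin class vanishes, if and only if its Euler class survives, if and only if its operadic cohomology spectral sequence degenerates at $E_2$.

This theorem has since been extended by Emprin to coloured operads and properads \cite{Em1}; see \cite{Em2,Em3,Ml} for further developments. Two restrictions remain in that theory. First, the algebra must admit a transferred structure on $H$, which can fail when $H$ is not projective. Second, the full criterion requires a $\bQ$-algebra as ground ring. Over other rings it detects formality up to order $n$, provided that $n!$ is invertible. For non-projective $H$, the derived minimal models of \cite{Sa,MM} lead to a first obstruction, Muro's derived universal Massey product \cite{Mu}.

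Our aim is to remove both restrictions. We consider any admissible operad $\cP$ which has zero differential or is concentrated in non-positive degrees (see Section \ref{sect:operads}). We replace the Euler derivation $a\mapsto|a|a$ by the \emph{Euler morphism}
\[ H\longrightarrow H[[h]],\qquad a\longmapsto(1+h)^{|a|}a=\sum_{k\geq0}\binom{|a|}{k}h^k a, \]
which is a Hasse--Schmidt derivation defined over any ring. We call it \emph{realizable} if it is induced by a morphism $A\to A[[h]]$ in the homotopy category. If $\cP$ has operations of non-zero degree, their action on the target has to be rescaled. The obstruction to realizability is a non-abelian class, the \emph{total Kaledin class}, whose first-order term is the usual Kaledin class.

\begin{thm*}[see Theorem \ref{thm:main}]
Let $A$ be a $\cP$-algebra over any commutative ring $R$. The following are equivalent:
\begin{enumerate}
\item $A$ is formal;
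\item the Euler morphism of $H(A)$ is realizable;
\item the total Kaledin class is trivial.
\end{enumerate}
\end{thm*}

No assumption is made on $A$. The statement resembles Sullivan's criterion \cite{Su} and its extensions \cite{DH,Em1}, in which one lifts an automorphism $a\mapsto\alpha^{|a|}a$. Those results rely on the invertibility of the elements $\alpha^j-1$. For $\alpha=1+h$ none of them is invertible, and moreover we want formality over $R$ rather than over $R[[h]]$. In place of an eigenspace decomposition we use a Birkhoff factorization, a device borrowed from the work of Connes and Kreimer on renormalization \cite{CK}.

Over a $\bQ$-algebra the first-order term is enough. This gives the criteria of \cite{MR} with none of their hypotheses on the operad or on the cohomology. It also gives a classification.

\begin{thm*}[see Theorems \ref{thm:linear} and \ref{thm:classification}]
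Let $R$ be a $\bQ$-algebra. Then $A$ is formal if and only if its Kaledin class vanishes, if and only if its Euler class survives, if and only if its extended operadic cohomology spectral sequence degenerates at $E_2$. Homotopy classes of formality isomorphisms inducing the identity of $H$ correspond bijectively to primitives of the Kaledin cocycle modulo coboundaries.
\end{thm*}

Here \emph{extended} means that the Euler class is adjoined to the complex of derivations. This makes no difference for operads in degree zero. Our last result shows that the departures from the statement of \cite{MR} are necessary.

\begin{thm*}[see Propositions \ref{prop:charp} and \ref{prop:ger}]
Over every ring which is not a $\bQ$-algebra, there is a non-formal associative dg algebra whose Kaledin class vanishes, whose spectral sequence degenerates at $E_2$, and whose Euler morphism is realizable modulo every power of $h$. Over a field of characteristic zero, there is a non-formal Gerstenhaber algebra whose non-extended spectral sequence degenerates at $E_2$.
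\end{thm*}

A different failure in positive characteristic, that of faithfully flat descent, is exhibited in \cite[Proposition 3.21]{Em3}.

We proceed as follows. Section 1 sets up filtered models, which take the place of minimal models. Section 2 introduces the Euler morphism and the total Kaledin class, and Section 3 proves the main theorem. Section 4 treats $\bQ$-algebras. Section 5 extends the criteria to sheaves of algebras, and Section 6 contains the two counterexamples.

\subsection*{Future directions}

Unlike \cite{Em1}, we do not treat properads, since our arguments use free algebras. We classify formality isomorphisms only over $\bQ$-algebras, and for sheaves we assume that the cohomology is bounded below. It would be interesting to remove these limitations.

\section{Recollections on operads and filtered models}

This section fixes the setting and constructs the resolutions used throughout. They are the filtered models of Halperin and Stasheff \cite{HS}, and they are close to the derived minimal models of \cite{Sa,MM}. We include the proofs in the generality that we need.

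\subsection{Notations and conventions}

The ground ring $R$ is commutative. Complexes are unbounded and cohomologically graded, and $|x|$ denotes the degree of $x$. The letter $h$ is a formal variable of degree zero, and
\[ t=1+h. \]
We interpret $h^\infty$ as $0$.

\subsection{Operads and their algebras}\label{sect:operads}

Operads are differential graded, and operations of arity $0$ and $1$ are allowed. They may have any set of colours, which we omit from the notation. We fix an operad $\cP$ with two properties.

First, $\cP$ is \emph{admissible}: dg $\cP$-algebras form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. This holds for every operad if $R$ is a $\bQ$-algebra, and for non-symmetric operads over any ring \cite{Hi2}. It also holds for the Barratt--Eccles $E_\infty$-operad \cite{BF}.

Second, $\cP$ carries an additional grading by non-negative integers, called the \emph{level}, which the differential lowers by one. There are two main cases. If $\cP$ has zero differential, we put it in level $0$. If $\cP$ is concentrated in degrees $\leq0$, we take the level to be minus the degree. The \emph{weight} of a bihomogeneous element is
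\[ w(x)=|x|+\mathrm{level}(x). \]
Thus operads in degrees $\leq 0$, such as the associative, commutative and Lie operads, have weight zero. Our level plays the role of what is called weight in \cite{MR}.

The level serves to define formality. If $A$ is a $\cP$-algebra, then $H=H(A)$ is a $\cP$-algebra with zero differential: operations of level $0$ are cocycles and act in the induced way, and the others act by zero. We say that $A$ is \emph{formal} if it is isomorphic to $H$ in the homotopy category. After composing with an automorphism of $H$, the isomorphism can be assumed to induce the identity.

We denote by $A_h$ the complex $A[[h]]$, on which an operation $\mu$ acts as $t^{w(\mu)}\mu$. It is a $\cP$-algebra, and it is simply $A[[h]]$ when $\cP$ has weight zero. For $1\leq n\leq\infty$, the functor $A\mapsto A_h/h^n$ preserves quasi-isomorphisms, and $H(A_h/h^n)=H_h/h^n$.

\subsection{Filtered models}

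Let $V=\bigoplus_{s\geq0}V_s$ be a free module with a basis which is homogeneous for the degree and for the level $s$. Then the free algebra $\cP(V)$ is graded by degree and level.

\begin{defi}
A \emph{filtered model} is a $\cP$-algebra $M=(\cP(V),Q)$ whose differential has the form
\[ Q=q_1+q_2+\cdots, \]
where $q_i$ lowers the level by $i$, and such that $\bM=(\cP(V),q_1)$ has cohomology only in level $0$. A filtered model \emph{of $A$} is a filtered model with a quasi-isomorphism $M\to A$.
\end{defi}

Note that $q_i$ lowers the weight by $i-1$. The map $q_1$ extends the differential of $\cP$, so that $\bM$ is a $\cP$-algebra, and the other $q_i$ are $\cP$-linear derivations. Since $Q(V_s)\subset\cP(V_{<s})$, the algebra $M$ is cofibrant. We write $M_s$ for its part of level $s$, with $M_{\leq s}=0$ for $s<0$.

\begin{lem}\label{lem:levels}
Let $M$ be a filtered model.
\begin{enumerate}
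\item The module $M_0$ consists of cocycles and surjects onto $H(M)$.
\item For $s\geq-1$, every coboundary in $M_{\leq s}$ belongs to $Q(M_{\leq s+1})$.
\end{enumerate}
Hence $H(M)=M_0/q_1M_1=H(\bM)$, and the projection $\rho\colon\bM\to H(M)$ is a quasi-isomorphism of $\cP$-algebras.
\end{lem}

\begin{proof}
Suppose that $x$ has top component $x_r$ of level $r\geq1$, and that $Qx\in M_{\leq r-2}$. Then $q_1x_r=0$, so $x_r=q_1y$ with $y\in M_{r+1}$. The element $x-Qy$ lies in $M_{\leq r-1}$ and has the same differential as $x$. Applying this repeatedly to a cocycle gives (1), and applying it to a primitive gives (2).
\end{proof}

\begin{prop}
Every $\cP$-algebra $A$ has a filtered model.
\end{prop}

\begin{proof}
Let $V_0$ be free on a set of homogeneous cocycles whose classes generate $H$. Put $Q=0$ on $V_0$, and let $\pi\colon\cP(V_0)\to A$ be the induced morphism. It gives a surjection $M_0\to H$.

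Let $s\geq1$. Suppose that $Q$ and $\pi$ are defined on $M=\cP(V_{<s})$, and that the complex $\cdots\to M_1\to M_0\to H$ given by $q_1$ is exact at $M_r$ for $r\leq s-2$. Let $z\in M_{s-1}$ be a homogeneous cycle of this complex. We claim that there is a $Q$-cocycle $z'\in z+M_{\leq s-2}$ such that $\pi(z')$ is a coboundary.

For $s=1$ take $z'=z$. For $s\geq2$, the element $Qz\in M_{\leq s-3}$ is a cocycle whose image in $A$ is a coboundary. The reduction in the previous proof, followed by exactness at $M_0$, gives $y\in M_{\leq s-2}$ with $Qy=Qz$. We obtain $z'$ by subtracting from $z-y$ an element of $M_0$ with the same class in $H$.

For every such $z$ adjoin a generator $v$ of level $s$ with $Qv=z'$, and let $\pi(v)$ be a primitive of $\pi(z')$. This makes the complex exact at $M_{s-1}$ and does not change it in levels $<s$. The union over $s$ is a filtered model, and $\pi$ is a quasi-isomorphism by Lemma \ref{lem:levels}.
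\end{proof}

The next lemma lets us prescribe the leading term of a morphism. Recall that $M$ and $\bM$ have the same underlying graded algebra and the same cohomology.

\begin{lem}\label{lem:comparison}
Let $M$ and $N$ be filtered models, and let $1\leq n\leq\infty$. Let $f\colon M\to N_h/h^n$ and $\bar f\colon\bM\to\overline{N}_h/h^n$ be morphisms inducing the same map in cohomology, with $\bar f$ preserving the level. Then $f$ is homotopic to a morphism $f'$ such that $f'-\bar f$ strictly lowers the level.
\end{lem}

\begin{proof}
Put $L=N_h/h^n$ and $L_{\leq s}=N_{\leq s}[[h]]/h^n$. Statements (1) and (2) of Lemma \ref{lem:levels} hold for $L$, coefficient by coefficient. Factor $(\id,f)$ as a quasi-isomorphism $M\to Y$ followed by a surjection $(p_1,p_2)\colon Y\to M\times L$. Then $p_1$ is a surjective quasi-isomorphism, and $p_2=fp_1$ in the homotopy category. It suffices to construct a section $\sigma$ of $p_1$ such that $p_2\sigma-\bar f$ strictly lowers the level, and this can be checked on generators.

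Suppose that $\sigma$ is defined on $\cP(V_{<s})$, and let $v$ be a basis element of $V_s$. As $p_1$ is surjective with acyclic kernel, there is $x\in Y$ with $dx=\sigma(Qv)$ and $p_1x=v$. Put $z=p_2x-\bar f(v)$. Since $\bar f$ commutes with $q_1$, the induction hypothesis gives $dz\in L_{\leq s-2}$.

There is $y\in L_{\leq s-1}$ such that $z-y$ is a coboundary. Indeed, for $s\geq1$ we use (2) to arrange $dy=dz$, and then (1) to correct the class of $z-y$. For $s=0$ we take $y=0$, because $f$ and $\bar f$ agree in cohomology. Write $z-y=dz'$, and choose $x'\in Y$ mapping to $(0,z')$. Then $\sigma(v)=x-dx'$ satisfies $d\sigma(v)=\sigma(Qv)$, $p_1\sigma(v)=v$ and $p_2\sigma(v)=\bar f(v)+y$.
\end{proof}

\section{Euler morphisms and operadic Kaledin classes}

From now on $A$ is a $\cP$-algebra, $H$ is its cohomology, and $M=(\cP(V),Q)$ is any filtered model of $A$. We define the two objects appearing in the main theorem and compare them.

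\subsection{Euler morphisms}

\begin{defi}
The \emph{Euler morphism} is the morphism of $\cP$-algebras $H\to H_h$ sending a homogeneous element $a$ to $t^{|a|}a$. A morphism $H\to H_h$ is \emph{realizable modulo $h^n$} if its reduction is induced by a morphism $A\to A_h/h^n$ in the homotopy category. For $n=\infty$ we simply say \emph{realizable}.
\end{defi}

Let $e\colon M\to M$ be multiplication by the weight. Then $t^e\colon\bM\to\bM_h$ is a morphism inducing the Euler morphism. It need not commute with $Q$. Indeed,
\begin{gather*}
Q_t:=t^{-e}Qt^e=q_1+tq_2+t^2q_3+\cdots,\\
\tQ:=[Q,e]=q_2+2q_3+3q_4+\cdots.
\end{gather*}
Note that $Q_t\equiv Q+h\tQ$ modulo $h^2$.

\subsection{Derivations and isotopies}

For $i\in\bZ$, let $\fg^{(i)}$ be the graded module of $\cP$-linear derivations of $\cP(V)$ lowering the level by exactly $i$. We put
\[ F^p\fg=\prod_{i\geq p}\fg^{(i)},\qquad \fg=\bigcup_pF^p\fg, \]
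with differential $[Q,-]$. The derivations which strictly lower the weight form a subcomplex $\fw$, given in degree $m$ by $\fw^m=F^{m+1}\fg^m$.

An \emph{isotopy over $R[[h]]$} is an automorphism of the graded $\cP$-algebra $M[[h]]$, with the unrescaled action, of the form
\[ g=\id+g_1+g_2+\cdots, \]
where $g_j\in\End(M)[[h]]$ has degree $0$ and lowers the weight by $j$. It is not required to commute with $Q$. The sum is finite on each element of $M$, because levels are non-negative. To give an isotopy is to choose, for each basis element $v\in V_s$, an element $g(v)\in v+M_{\leq s-1}[[h]]$ of the same degree. In particular, isotopies defined modulo $h^n$ lift to $R[[h]]$.

An \emph{isotopy over $R$} is one which does not involve $h$. If $u$ is such an isotopy, then $u^{-1}Qu$ is again the differential of a filtered model, with the same $q_1$. We write $u_t=t^{-e}ut^e=\sum_jt^ju_j$.

\subsection{The total Kaledin class}

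Consider the differentials on $M[[h]]$ which belong to $Q+h\fw^1[[h]]$, up to conjugation by isotopies congruent to $\id$ modulo $h$. They form a set pointed by $Q$.

\begin{defi}
The \emph{total Kaledin class} $\mathbf K_M$ is the class of $Q_t$ in this pointed set. The \emph{Kaledin class} is $K_M=[\tQ]\in H^1(\fw)$.
\end{defi}

The cocycle $\tQ$ is given by the same formula as in \cite{MR}. Its class is taken there in $H^1(F^1)$. This does not affect its vanishing, since $\fw^0=F^1\fg^0$.

\begin{prop}\label{prop:realizable}
Let $2\leq n\leq\infty$. The Euler morphism is realizable modulo $h^n$ if and only if there is an isotopy $g$ over $R[[h]]$, congruent to $\id$ modulo $h$, such that
\[ Q_t\,g\equiv g\,Q\pmod{h^n}. \]
In particular, it is realizable if and only if $\mathbf K_M$ is trivial, and it is realizable modulo $h^2$ if and only if $K_M=0$.
\end{prop}

\begin{proof}
Given $g$, the map $t^eg\colon M\to M_h/h^n$ is a morphism of dg algebras. It induces the Euler morphism because $g$ is the identity in level $0$.

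Conversely, since $M$ is cofibrant, a realization is represented by a morphism $f\colon M\to M_h/h^n$. By Lemma \ref{lem:comparison} we may assume that $f-t^e$ strictly lowers the level. Then $t^{-e}f$ is the reduction of an isotopy $g$, and $Q_tg\equiv gQ$ modulo $h^n$. The value $g(0)$ at $h=0$ commutes with $Q$, so we may replace $g$ by $g\,g(0)^{-1}$.

For $n=2$, write $g\equiv\id-hT$ with $T\in\fw^0$. The condition then reads $\tQ=[Q,T]$.
\end{proof}

\section{Formality over an arbitrary ring}

The family $Q_t$ has fibre $M$ at $t=1$ and fibre $\bM$ at $t=0$. The total Kaledin class only sees the formal neighbourhood of $t=1$, and an isotopy over $R[[h]]$ cannot be evaluated at $h=-1$. In this section we show how to extract from it an isomorphism between the two fibres.

\subsection{Birkhoff factorization}

We consider series $f=\sum_{j\geq0}f_j$, where $f_j$ is a power series in $h$ whose coefficients are linear maps between tensor powers of $M$. We require that $f_0$ be independent of $h$ and homogeneous for the weight, and that $f_j$ lower the weight by $j$ more than $f_0$ does. Such a series is
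\begin{itemize}
\item \emph{low} if $f_j$ is a polynomial in $h$ of degree at most $j$, for every $j$;
\item \emph{high} if $f_j$ is divisible by $h^{j+1}$, for every $j\geq1$.
\end{itemize}
Each class is closed under composition and tensor products, and under inversion when $f_0=\id$. A series which is both low and high is equal to $f_0$. For a low series we put
\[ \tp(f)=\sum_{j\geq0}\bigl(\text{coefficient of }h^j\text{ in }f_j\bigr). \]
This operation commutes with composition and tensor products. For example, $Q_t$ is low and $\tp(Q_t)=Q$.

\begin{lem}\label{lem:birkhoff}
An isotopy $g$ over $R[[h]]$ factors uniquely as $g=ab$, with $a$ low, $b$ high and $a_0=b_0=\id$. The map $c(g):=\tp(a)$ is an isotopy over $R$.
\end{lem}

\begin{proof}
The equations
\[ a_j+b_j=g_j-\sum_{0<i<j}a_ib_{j-i} \]
determine $a_j$ and $b_j$ inductively, by separating the powers of $h$ up to $h^j$ from the higher ones.

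Let $\mu\colon M^{\otimes m}\to M$ be the action of a bihomogeneous operation of $\cP$. From $g\mu=\mu g^{\otimes m}$ we get
\[ a^{-1}\mu\,a^{\otimes m}=b\,\mu\,(b^{\otimes m})^{-1}. \]
The left side is low and the right side is high, so both equal $\mu$. Hence $a\mu=\mu a^{\otimes m}$. Applying $\tp$ shows that $c(g)$ commutes with $\mu$.
\end{proof}

\begin{lem}\label{lem:normalize}
For every isotopy $g$ over $R[[h]]$ there is an isotopy $u$ over $R$ such that $c(u_t^{-1}gu)=\id$.
\end{lem}

\begin{proof}
Let $k\geq1$, and suppose that $c=c(g)$ satisfies $c_j=0$ for $0<j<k$. Put $g'=c_t^{-1}gc$. Then
\[ g'_j=g_j\quad(j<k),\qquad g'_k=g_k-(t^k-1)c_k. \]
Now $t^k-1$ is a monic polynomial of degree $k$ in $h$. So the factors of $g'=a'b'$ agree with those of $g$ in components $j<k$, and $a'_k=a_k-(t^k-1)c_k$ has no term in $h^k$. Thus $c(g')_j=0$ for $0<j\leq k$.

Iterating from $k=1$, we obtain isotopies $c^{(1)},c^{(2)},\dots$ with $c^{(k)}_j=0$ for $0<j<k$. The product $u=c^{(1)}c^{(2)}\cdots$ therefore converges. It has the required property, because $c(g)_j$ depends only on $g_1,\dots,g_j$.
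\end{proof}

\subsection{The formality criterion}

The isotopy $u$ was constructed without reference to $Q$. We now check that it removes the higher terms of $Q$.

\begin{prop}\label{prop:key}
Let $1\leq n\leq\infty$, and let $g$ be an isotopy over $R[[h]]$ such that $Q_tg\equiv gQ$ modulo $h^{n+1}$. Then there is an isotopy $u$ over $R$ such that $u^{-1}Qu-q_1$ belongs to $F^{n+2}\fg$. For $n=\infty$ this means that $u^{-1}Qu=q_1$.
\end{prop}

\begin{proof}
Take $u$ as in Lemma \ref{lem:normalize}. The pair $(u^{-1}Qu,\,u_t^{-1}gu)$ satisfies the same congruence as $(Q,g)$. We may therefore assume that $g=ab$ with $\tp(a)=\id$, and we must show that $q_{j+1}=0$ for $1\leq j\leq n$. The congruence becomes
\[ a^{-1}Q_t\,a\equiv b\,Q\,b^{-1}\pmod{h^{n+1}}. \]
Suppose that $j\leq n$ is the smallest positive integer with $q_{j+1}\neq0$. We compare the coefficients of $h^j$ in the $j$-th components of the two sides.

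The left side is low and its top is $Q$, so its coefficient is $q_{j+1}$. By the minimality of $j$, the $j$-th component of the right side is
\[ (bq_1b^{-1})_j+q_{j+1}. \]
The first term is divisible by $h^{j+1}$, and the second is independent of $h$. So the coefficient of $h^j$ is zero, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be any commutative ring, let $A$ be a $\cP$-algebra, and let $M$ be a filtered model of $A$. The following are equivalent:
\begin{enumerate}
\item $A$ is formal;
\item every morphism $H\to H_h$ is realizable;
\item the Euler morphism is realizable;
\item the total Kaledin class $\mathbf K_M$ is trivial;
\item there is an isotopy $u$ over $R$ such that $u^{-1}Qu=q_1$.
\end{enumerate}
\end{thm}

\begin{proof}
An isomorphism $A\cong H$ in the homotopy category which induces the identity gives a similar isomorphism $A_h\cong H_h$. Hence (1) implies (2), and (2) clearly implies (3). Proposition \ref{prop:realizable} shows that (3) implies (4), and Proposition \ref{prop:key} shows that (4) implies (5). Finally, (5) gives quasi-isomorphisms $A\leftarrow M\cong\bM\to H$.
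\end{proof}

As an application, rigidity forces formality over any ring. The hypothesis below concerns the deformations of $A$ itself, whereas the usual criteria for intrinsic formality concern those of $H$.

\begin{cor}
If $H^1(\fw)=0$, then $A$ is formal.
\end{cor}

\begin{proof}
Suppose that $g^{-1}Q_tg\equiv Q+h^nY$ modulo $h^{n+1}$, for some isotopy $g$ and some $n\geq1$. Then $Y\in\fw^1$ is a cocycle, so $Y=[Q,T]$ with $T\in\fw^0$. Composing $g$ with the isotopy given on generators by $v\mapsto v-h^nTv$ removes $Y$. Starting from $g=\id$, these corrections converge $h$-adically. Hence $\mathbf K_M$ is trivial.
\end{proof}

\section{Linear criteria over \texorpdfstring{$\bQ$}{Q}-algebras}

In this section we show that over a $\bQ$-algebra the total Kaledin class can be replaced by its first-order term. We then describe all formality isomorphisms.

\subsection{Operadic cohomology spectral sequences}

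The operator $e$ is a $\cP$-linear derivation when $\cP$ has weight zero, but not in general. We therefore form the filtered complex
\[ \fg^+=\fg\oplus Re,\qquad de=\tQ, \]
where $e$ is treated as a new symbol of degree $0$ and filtration $0$. We call the spectral sequence of $\fg$ the \emph{operadic cohomology spectral sequence}, and that of $\fg^+$ the \emph{extended} one. Since $\tQ\in F^2\fg$, we have $E_2(\fg^+)=E_2(\fg)\oplus Re$. The class of $e$ is the \emph{Euler class}.

If $\cP$ has weight zero, then $\fg^+$ is the direct sum of $\fg$ and a copy of $R$ with zero differential. In that case one spectral sequence degenerates if and only if the other does.

For a morphism $M\to N$, let $\Der(M,N)$ be the complex of all derivations along it. It is the limit of a tower of surjections with kernels $\Hom(V_s,N)$, so it preserves quasi-isomorphisms in $N$. The same argument applies to derivations of $\bM$ of a fixed weight. Composition with $\rho$ thus identifies $E_2(\fg)$ with the cohomology of the homogeneous derivations $\bM\to H$, which is the derived operadic cohomology of $H$.

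\begin{remark}\label{rmk:koszul}
Let $R$ be a field of characteristic zero, and let $\cP$ be a binary Koszul operad with zero differential and Koszul dual cooperad $\cC$. For a minimal $\cP_\infty$-algebra $H$, the rectification $M=\cP(\cC(H))$ is a filtered model, whose level is the natural grading of $\cC$; see \cite[Sections 11.3 and 11.4]{LV}. Extending coderivations of $\cC(H)$ to derivations of $M$ gives a filtered chain map $\Coder(\cC(H))\to\fg$. Its composite with $\rho$ is the standard isomorphism $\Coder(\cC(H))\cong\Hom(\cC(H),H)$. So it is an isomorphism on $E_2$, and from that page on our spectral sequence is the one of \cite{MR}.
\end{remark}

If $u$ is an isotopy over $R$, then $u^{-1}eu\in e+F^1\fg$. Hence conjugation by $u$ identifies the filtered complexes $\fg^+$ attached to $Q$ and to $u^{-1}Qu$, and it preserves the Euler class.

\begin{lem}\label{lem:degeneration}
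Let $R$ be any ring. If $u^{-1}Qu-q_1\in F^{n+1}\fg$ for some isotopy $u$ over $R$, then $d_r=0$ for $2\leq r\leq n$ in both spectral sequences.
\end{lem}

\begin{proof}
We may assume that $u=\id$. Let $x\in F^p$ with $dx\in F^{p+r}$, and let $x_p$ be its leading component. As $r\geq2$, we have $[q_1,x_p]=0$, so $dx_p\in F^{p+n+1}$. Thus $x_p$ represents the same class as $x$ in $E_r$, and $d_r$ vanishes on it.
\end{proof}

\subsection{The Kaledin class and degeneration}

With filtered models in hand, the inductive argument of \cite{Ma,MR} applies.

\begin{thm}\label{thm:linear}
Let $R$ be a $\bQ$-algebra, let $A$ be a $\cP$-algebra, and let $M$ be a filtered model of $A$. The following are equivalent:
\begin{enumerate}
\item $A$ is formal;
\item the Euler morphism is realizable modulo $h^2$;
\item the Kaledin class $K_M$ vanishes;
\item $d_r(e)=0$ for every $r\geq2$;
\item the extended spectral sequence degenerates at $E_2$.
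\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:degeneration}, (1) implies (2) and (5). Conditions (2) and (3) are equivalent by Proposition \ref{prop:realizable}. If $\tQ=[Q,T]$ with $T\in\fw^0$, then $e-T$ is a cocycle, so (3) implies (4). Clearly (5) implies (4).

Assume (4). It says that for every $n$ there is $T=T_1+T_2+\cdots\in F^1\fg^0$ with $\tQ-[Q,T]\in F^{n+1}\fg$, and it is invariant under isotopies. Let $n\geq2$, and suppose that $q_i=0$ for $1<i<n$. The component in $\fg^{(n)}$ of the above relation is
\[ (n-1)q_n=[q_1,T_{n-1}]. \]
Put $u=\exp(-T_{n-1}/(n-1))$. Then $u^{-1}Qu-q_1\in F^{n+1}\fg$. The product of the successive isotopies obtained in this way converges, and it conjugates $Q$ to $q_1$. Hence $A$ is formal.
\end{proof}

By Remark \ref{rmk:koszul}, this contains the main result of \cite{MR}.

\subsection{Classification of formality isomorphisms}

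Let $\Form(A)$ be the set of isomorphisms $A\to H$ in the homotopy category which induce the identity. The following theorem is modelled on Drinfeld's description of associators by lifts of a grading derivation \cite{Dr}.

\begin{thm}\label{thm:classification}
If $R$ is a $\bQ$-algebra, there is a canonical bijection
\[ \Form(A)\;\cong\;\{T\in\fw^0:[Q,T]=\tQ\}\big/[Q,\fw^{-1}]. \]
In particular, $\Form(A)$ is either empty or an affine space under $H^0(\fw)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:linear} we may assume that $A$ is formal. An isotopy $u$ with $u^{-1}Qu=q_1$ defines an element $\rho u^{-1}$ of $\Form(A)$, and a primitive $T(u)=e-ueu^{-1}$ of $\tQ$. By Lemma \ref{lem:comparison}, every element of $\Form(A)$ arises from some $u$. We show that $\rho u^{-1}\mapsto T(u)$ is well defined and bijective.

Since $T(u_0u)=T(u_0)+u_0T(u)u_0^{-1}$, conjugating by one such isotopy $u_0$ reduces us to the case $Q=q_1$. Let $Z$ and $B$ be the cocycles and coboundaries in $\fw^0$. Both are the products of their homogeneous components, and $B$ is an ideal of the Lie algebra $Z$. The isotopies in question are the elements $u=\exp(x)$, with $x=x_1+x_2+\cdots\in Z$. We have
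\[ T(u)=-\sum_{k\geq0}\frac{\ad_x^k}{(k+1)!}\Bigl(\sum_{j\geq1}jx_j\Bigr). \]
The $j$-th component of this is $-jx_j$ plus a Lie polynomial in $x_1,\dots,x_{j-1}$. So $x\mapsto T(\exp x)$ induces a bijection $Z/B\to Z/B$ fixing $0$. By the Baker--Campbell--Hausdorff formula, the cosets of $\exp(B)$ correspond to those of $B$. It remains to prove that $u=\exp(x)$ is homotopic to the identity if and only if $x\in B$.

Let $\Omega=R[s,ds]$ be the polynomial de Rham algebra of the interval, placed in weight $0$. If $x=[q_1,y]$ with $y\in\fw^{-1}$, then $\exp(sx+ds\,y)\colon\bM\to\Omega\otimes\bM$ is a homotopy from $\id$ to $u$.

Conversely, let $\kappa\colon\bM\to\Omega\otimes H$ be a homotopy from $\rho$ to $\rho u$. Let $e$ act on $H$ by the degree, and trivially on $\Omega$. Then $\delta=e\kappa-\kappa e$ is a cocycle in $\Der(\bM,\Omega\otimes H)$, and it vanishes at $s=0$. Evaluation at $s=0$ is a quasi-isomorphism, so $\delta$ is a coboundary. Hence so is its value at $s=1$, which is $\rho\,T(u)\,u$. As $\rho$ is a quasi-isomorphism, $T(u)$ is a coboundary in $\Der(\bM,\bM)$. Keeping only the weight-lowering components of a primitive gives $T(u)\in B$, and therefore $x\in B$.
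\end{proof}

\section{Formality of sheaves}

Diagrams of $\cP$-algebras of a fixed small shape are the algebras over a coloured operad. This operad inherits the level from $\cP$, and it is admissible by the existence of the projective model structure. So the previous results apply to diagrams, and we use this to treat sheaves.

Let $X$ be a topological space and let $\mathcal A$ be a sheaf of $\cP$-algebras on $X$. Quasi-isomorphisms and formality now refer to cohomology sheaves. Let $G^\bullet$ be the cosimplicial Godement resolution \cite{Go}, and let $\mathbf G(\mathcal A)$ be the diagram
\[ (n,U)\longmapsto\Gamma(U,G^n\mathcal A), \]
where $U$ ranges over the open subsets of $X$.

\begin{prop}\label{prop:sheaves}
Suppose that the cohomology of $\mathcal A$ is bounded below. Then $\mathcal A$ is formal if and only if the diagram $\mathbf G(\mathcal A)$ is formal.
\end{prop}

\begin{proof}
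Each functor $\Gamma(U,G^n-)$ is exact and lax symmetric monoidal. So $\mathbf G$ preserves quasi-isomorphisms and $H(\mathbf G(\mathcal A))=\mathbf G(H(\mathcal A))$. This proves one direction.

For the other, take a functorial homotopy limit over $n$ in $\cP$-algebras, and then sheafify in $U$. This construction preserves quasi-isomorphisms. The forgetful functor to complexes is right Quillen, so the homotopy limit is computed on underlying complexes. For $\mathbf G(\mathcal A)$ it is $R\Gamma(U,\mathcal A)$, since the cohomology is bounded below. The augmentation is therefore a quasi-isomorphism from $\mathcal A$ to the resulting sheaf. The same holds for $H(\mathcal A)$, and so a zigzag from $\mathbf G(\mathcal A)$ to $\mathbf G(H(\mathcal A))$ yields one from $\mathcal A$ to $H(\mathcal A)$.
\end{proof}

The formality of $\mathcal A$ is thus detected by the total Kaledin class of $\mathbf G(\mathcal A)$. One also gets a criterion stated on $X$ itself.

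\begin{cor}
A sheaf of $\cP$-algebras with cohomology bounded below is formal if and only if it is quasi-isomorphic to a sheaf $\mathcal A$ with a morphism $\sum_kh^k\varphi_k\colon\mathcal A\to\mathcal A_h$ such that $\varphi_k$ acts on $H^i(\mathcal A)$ by $\binom ik$. If $R$ is a $\bQ$-algebra, such a morphism modulo $h^2$ suffices.
\end{cor}

\begin{proof}
If the sheaf is formal, take $\mathcal A$ to be its cohomology. Conversely, the maps $\mathbf G(\varphi_k)$ realize the Euler morphism of $\mathbf G(\mathcal A)$. We conclude by Theorem \ref{thm:main} or Theorem \ref{thm:linear}, and Proposition \ref{prop:sheaves}.
\end{proof}

\section{Examples}

The two examples of this section show that the statements of Theorems \ref{thm:main} and \ref{thm:linear} are sharp.

\subsection{Associative algebras}

The first one shows that in Theorem \ref{thm:main} the lift is needed to infinite order. It also shows that Theorem \ref{thm:linear} holds only over $\bQ$-algebras.

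\begin{prop}\label{prop:charp}
Suppose that $R$ is not a $\bQ$-algebra. Then there is a non-formal associative dg $R$-algebra $A$ whose Euler morphism is realizable modulo $h^{N+1}$ for every $N$. For any filtered model of $A$, the Kaledin class vanishes and both spectral sequences degenerate at $E_2$.
\end{prop}

\begin{proof}
The last sentence follows from the first by Propositions \ref{prop:realizable} and \ref{prop:key} and Lemma \ref{lem:degeneration}.

\emph{The algebra.} The ring $R$ has a quotient field $k$ of characteristic $p>0$. Let $\Lambda$ be the ring of eventually constant sequences $(\lambda_n)_{n\geq1}$ in $k$, and let $1_n\in\Lambda$ be the idempotent supported at $n$. Put $c_n=0$ for $n$ even and $c_n=1$ for $n$ odd, and consider the commutative ring
\[ B=\Lambda[x,z]\big/\bigl(1_n(z-c_nx)^{p^n}:n\geq1\bigr). \]
Its localizations at the primes of $\Lambda$ are the rings $k[x,z]/(z-c_nx)^{p^n}$ and $k[x,z]$. So $x$ is not a zero divisor. Put $B_0=B/xB$, and let $A$ be the dg $B$-algebra generated by $\theta$ and $\eta$, of degrees $-1$ and $1$, with
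\[ \theta^2=\eta^2=0,\qquad\theta\eta+\eta\theta=1,\qquad d=[x\eta,-]. \]
It is free over $B$ on $1,\theta,\eta,\theta\eta$, and we have $d\theta=x$ and $d(\theta\eta)=x\eta$. Hence $H=B_0\oplus B_0\eta$, which is graded commutative.

\emph{Lifts of finite order.} Given $N$, choose $\lambda\in\Lambda$ with $\lambda_n=c_n$ whenever $p^n\leq N$. Define a $\Lambda$-algebra map $\varphi\colon A\to A[h]/h^{N+1}$ by
\[ x\mapsto t^{-1}x,\qquad z\mapsto z+\lambda(t^{-1}-1)x,\qquad\theta\mapsto t^{-1}\theta,\qquad\eta\mapsto t\eta. \]
It sends the $n$-th relation of $B$ to $1_n\bigl((\lambda_n-c_n)(t^{-1}-1)x\bigr)^{p^n}$, which is zero modulo $h^{N+1}$. So $\varphi$ is well defined. It fixes $x\eta$, hence commutes with $d$, and it induces the Euler morphism.

\emph{Non-formality.} Suppose that $A$ is formal. Then there are surjective quasi-isomorphisms $A\leftarrow Y\to H$ inducing the identity of $H$. Let $v$ be a formal variable. The element $m=-v\eta\in A[[v]]$ satisfies $dm+m^2=0$. Since the kernel of $Y\to A$ is acyclic, $m$ lifts order by order to a solution in $vY^1[[v]]$.

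Twist the differentials of $A[[v]]$, $Y[[v]]$ and $H[[v]]$ by the commutator with this lift or with its images. The two maps remain quasi-isomorphisms, by completeness of the $v$-adic filtration. On $H[[v]]$ the twist is trivial, while on $A[[v]]$ it replaces $x$ by $x-v$ in the differential. Taking $H^0$, we obtain a ring isomorphism
\[ B_0[[v]]\cong\widehat B:=B[[v]]/(x-v) \]
compatible with the projections to $B_0$. In particular, $\widehat B\to B_0$ has a multiplicative section $\sigma$.

Write $\sigma(z)=z+vb$, and let $\beta\in\Lambda$ be the image of $b$ under $x,z,v\mapsto0$. Let $\psi_n\colon\widehat B\to k[[v]]$ be given by evaluation at $n$ on $\Lambda$ and by $x\mapsto v$, $z\mapsto c_nv$. Then $\psi_n\sigma(1_n)$ is a unit, and $1_nz^{p^n}=0$ in $B_0$. Therefore
\[ \psi_n\sigma(z)=v\bigl(c_n+\psi_n(b)\bigr) \]
is nilpotent, hence zero. Thus $\beta_n=-c_n$ for every $n$. This is impossible, because $\beta$ is eventually constant.
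\end{proof}

\subsection{Gerstenhaber algebras}

The Gerstenhaber operad is binary, reduced and Koszul, but its bracket has degree $-1$. We show that for this operad $\fg^+$ cannot be replaced by $\fg$. So the assumption of \cite{MR} that the generating operations have degree zero is essential for the degeneration criterion. The computation of operadic cohomology below goes back to Tamarkin (see \cite{Hi1,Ko}), and twisting by a closed $3$-form is familiar from Poisson geometry \cite{SW}.

\begin{prop}\label{prop:ger}
Over a field $k$ of characteristic zero, there is a non-formal dg Gerstenhaber algebra whose operadic cohomology spectral sequence degenerates at $E_2$.
\end{prop}

\begin{proof}
Let $X=\mathrm{SL}_2$, and let $H=\Gamma(X,\wedge^\bullet T_X)$ be the Gerstenhaber algebra of polyvector fields. By Remark \ref{rmk:koszul} we may work with $\Coder(\cC(H))$, filtered by the level. Let $q_1$ be the strict structure.

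We first compute $E_2$. Up to shifts, the complex is the product over $m\geq1$ of the spaces $\Hom(\Sym^mL,H)$, where $L$ is the cofree Lie coalgebra on $H[1]$. The differential $[q_1,-]$ is the sum of the Harrison differential, which preserves $m$, and a part which raises $m$ by one. Only finitely many $m$ occur in each level.

Since $H$ is a smooth graded commutative algebra, the Harrison complex $H\otimes L$ is a free resolution of the projective module $\Omega^1_H$. So the Harrison cohomology of the $m$-th factor is the space of $m$-derivations of $H$, which lies in level $m-1$. It follows that the inclusion of the multiderivations is a quasi-isomorphism for $[q_1,-]$.

The Schouten bracket is non-degenerate. It therefore identifies the complex of multiderivations with the truncated de Rham complex $\Omega^{\geq1}_H$, matching $m$-derivations with $m$-forms. By Cartan's formula for the grading derivation, $H$ has the same de Rham cohomology as $X$. This is $k$ in degrees $0$ and $3$ and zero otherwise, with the invariant volume form $\omega$ as a generator. Hence $E_2^p=0$ for $p\neq0,2$. The column $E_2^0$ consists of the derivations of the Gerstenhaber algebra $H$, and $E_2^2=k\,[\omega]$.

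Let $q_2$ be the triderivation corresponding to $\omega$. Up to a non-zero scalar it sends three vector fields $\xi_1,\xi_2,\xi_3$ to $\omega(\xi_1,\xi_2,\xi_3)$, and it vanishes when one argument is a function. It has degree $1$ as a coderivation. We have $[q_1,q_2]=0$ because $\omega$ is closed. We also have $[q_2,q_2]=0$, because this multiderivation vanishes on functions and vector fields, which generate $H$. So $q_1+q_2$ is a minimal homotopy Gerstenhaber structure. Let $A$ be its rectification.

The only differential from $E_2$ on which could be non-zero is $d_2\colon E_2^0\to E_2^2$. It sends a derivation $\xi$ to the class of $[q_2,\xi]$. This corresponds up to sign to the Lie derivative $L_\xi\omega=\pm d(\iota_\xi\omega)$, which is exact. So the spectral sequence of $\fg$ degenerates at $E_2$. In the extended spectral sequence, however, $d_2(e)=[\omega]\neq0$. By Theorem \ref{thm:linear}, $A$ is not formal.
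\end{proof}

\begin{thebibliography}{DGMS}

\bibitem[BF]{BF} C. Berger and B. Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 135--174.

\bibitem[CK]{CK} A. Connes and D. Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. 210 (2000), 249--273.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\bQ}/\bQ)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem[DH]{DH} G. Drummond-Cole and G. Horel, \emph{Homotopy transfer and formality}, arXiv:1906.03475.

\bibitem[Em1]{Em1} C. Emprin, \emph{Kaledin classes and formality criteria}, arXiv:2404.17529.

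\bibitem[Em2]{Em2} C. Emprin, \emph{Obstruction sequences to homotopy equivalences}, arXiv:2509.17895.

\bibitem[Em3]{Em3} C. Emprin, \emph{Formality transmission}, arXiv:2610.39767.

\bibitem[Go]{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem[HS]{HS} S. Halperin and J. Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. 32 (1979), 233--279.

\bibitem[Hi1]{Hi1} V. Hinich, \emph{Tamarkin's proof of Kontsevich formality theorem}, Forum Math. 15 (2003), 591--614.

\bibitem[Hi2]{Hi2} V. Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015), 879--926.

\bibitem[Ka]{Ka} D. Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. 7 (2007), 643--652.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999), 35--72.

\bibitem[LV]{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Springer, 2012.

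\bibitem[Lu]{Lu} V. Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra 323 (2010), 878--898.

\bibitem[MM]{MM} J. Maes and F. Muro, \emph{Derived homotopy algebras}, arXiv:2106.14987.

\bibitem[Ma]{Ma} M. Manetti, \emph{On some formality criteria for DG-Lie algebras}, J. Algebra 438 (2015), 90--118.

\bibitem[MR]{MR} V. Melani and M. Rubi\'o, \emph{Formality criteria for algebras over operads}, arXiv:1712.09229.

\bibitem[Ml]{Ml} B. Mladenov, \emph{Deformations of cohomology classes and spectral sequences}, arXiv:2610.32593.

\bibitem[Mu]{Mu} F. Muro, \emph{Derived universal Massey products}, arXiv:2109.01421.

\bibitem[Sa]{Sa} S. Sagave, \emph{DG-algebras and derived $A_\infty$-algebras}, J. Reine Angew. Math. 639 (2010), 73--105.

\bibitem[SW]{SW} P. \v{S}evera and A. Weinstein, \emph{Poisson geometry with a 3-form background}, Progr. Theoret. Phys. Suppl. 144 (2001), 145--154.

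\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\end{thebibliography}

\end{document}
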